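\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\newcommand{\MRto}{\xrightarrow[\text{MR}]{}}

\title{Ramsey sets are canonically Ramsey against every configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set of points is \textit{canonically Ramsey} if it appears monochromatic or rainbow in every colouring of some Euclidean space, however many colours are used. Randall Shaw proved this for regular polygons with a prime number of sides. Sagdeev then showed that if \(A\) and \(B\) are both Ramsey, one can always find a monochromatic \(A\) or a rainbow \(B\). We prove this for every Ramsey set \(A\) and \textit{every} finite set \(B\), a property which characterises Ramsey sets. The proof is elementary. Combining it with OpenAI's criterion for Ramsey sets, we then prove that every set of three points is canonically Ramsey. This gives the first infinite family of pairwise non-similar sets that are canonically Ramsey but not Ramsey.
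\end{abstract}

\section{Introduction}

By a \textit{configuration} we mean a finite subset of a Euclidean space, and by a \textit{copy} of it we mean an isometric image. A coloured set is \textit{monochromatic} if its points share one colour, and \textit{rainbow} if no two of them do. We write \(S\xto{r}A\) when each colouring of \(S\) with \(r\) colours has a monochromatic copy of \(A\), and call \(A\) \textit{Ramsey} if for each \(r\) some configuration \(S\) has this property.

This notion is due to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{egmrss}, who proved that Ramsey sets lie on spheres and are closed under products. Simplices are Ramsey by work of Frankl and R\"odl \cite{fr}, and regular polygons by work of K\v{r}\'i\v{z} \cite{kriz}. A recent preprint of OpenAI \cite{openai} characterises the Ramsey sets by an algebraic condition.

The canonical theory places no limit on the number of colours. We write
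\[S\MRto(A,B)\]
when every colouring of \(S\) has a monochromatic copy of \(A\) or a rainbow copy of \(B\), and call \(A\) \textit{canonically Ramsey} if \(\R^n\MRto(A,A)\) for some \(n\). By compactness, \(\R^n\) may always be replaced here by a finite subset.

Mao, Ozeki, and Wang \cite{mow} began the study of these sets. Squares were shown to be canonically Ramsey by Cheng and Xu \cite{cx}, hypercubes by Geh\'er, Sagdeev, and T\'oth \cite{gst}, triangles and rectangles by Fang, Ge, Shu, Xu, Xu, and Yang \cite{fang}, and simplices by Ge, Shu, Xu, and Yu \cite{gsxy}. Randall Shaw treated cuboids \cite{cuboids}, products of simplices \cite{products}, and then powers of regular polygons with a prime number of sides \cite{pentagon}.

The strongest result so far is that of Sagdeev \cite{sagdeev}, who used the criterion of \cite{openai} to show that \(\R^n\MRto(A,B)\) for large \(n\) whenever \(A\) and \(B\) are both Ramsey. In particular, every Ramsey set is canonically Ramsey. That proof places copies of \(B\) inside an auxiliary Ramsey set, so the assumption on \(B\) is essential to it. Our main result is that the assumption can be removed altogether.

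\begin{theorem}\label{thm:main}
A configuration \(A\) is Ramsey if and only if, for every configuration \(B\), there is some \(n\) such that \(\R^n\MRto(A,B)\).
\end{theorem}

The `if' direction is immediate, since an \(r\)-colouring has no rainbow set of \(r+1\) points. We prove the other direction in a uniform form.

\begin{theorem}\label{thm:mainplus}
For any Ramsey set \(A\), integer \(s\geq2\), and \(\delta>0\), there is some \(n\) with the following property. Any colouring of \(\R^n\) with no monochromatic copy of \(A\) contains a rainbow copy of every configuration of \(s\) points with mutual distances at least \(\delta\).
\end{theorem}

The only fact about Ramsey sets used in the proof is the product theorem of \cite{egmrss}. Thus we also obtain a proof that Ramsey sets are canonically Ramsey which is independent of \cite{openai}.

Sagdeev \cite[Appendix A]{sagdeev} also announced, with a sketch of proof, that \(\{0,1,2\}\) is canonically Ramsey. Up to similarity, this is the only previous example we know of that is not Ramsey. By applying Theorem \ref{thm:main} with \(B\) collinear, we obtain a continuum of others.

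\begin{theorem}\label{thm:triples}
Every set of three points is canonically Ramsey.
\end{theorem}

Three cannot be replaced by four, as every \(\R^n\) has a \(3\)-colouring with no monochromatic copy of \(\{0,1,2,3\}\) \cite{egmrss}. Unlike the first two theorems, Theorem \ref{thm:triples} does rely on the criterion of \cite{openai}, which we state as Theorem \ref{thm:criterion}.

\section{Notation and outline}

We write \([n]=\{1,\dots,n\}\), and call the factors of an orthogonal product its \textit{blocks}. We use the product theorem in the following form.

\begin{lemma}[\cite{egmrss}]\label{lem:product}
For any Ramsey set \(Z\) and any \(r,N\), there are configurations \(Y_1,\dots,Y_N\) such that every \(r\)-colouring of \(Y_1\times\dots\times Y_N\) has a monochromatic set \(Z_1\times\dots\times Z_N\), with each \(Z_i\subset Y_i\) a copy of \(Z\).
\end{lemma}

Indeed, we may take \(Y_i\xto{r_i}Z\) with \(r_i=r^{|Y_1|\cdots|Y_{i-1}|}\), and choose \(Z_N,\dots,Z_1\) in turn so that the colour does not depend on the block in question.

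To prove Theorem \ref{thm:mainplus}, we give each pair of points of \(B\) a block of its own, in which the two points are sent to the ends of a short segment. We want a segment that gives them different colours whatever happens in the blocks not yet chosen. This means handling many colourings at once, which we do in Section \ref{sec:rainbow} by a dimension argument.

For Theorem \ref{thm:triples}, non-collinear triples are Ramsey, so after scaling we need only consider \(T=\{0,\lambda,1\}\) with \(0<\lambda<1\). Put \(\kappa=\lambda(1-\lambda)\). Copies of \(T\) have the form \((x,x+\lambda v,x+v)\) with \(|v|=1\), and their squared norms satisfy
\begin{equation}\label{eq:levels}
(1-\lambda)y_1-y_2+\lambda y_3=\kappa.
\end{equation}
A \textit{solution} means a triple of reals, not necessarily distinct, satisfying \eqref{eq:levels}. Equivalently, it is a triple \((y,y+\lambda d-\kappa,y+d)\). In Section \ref{sec:spheres} we show that if \(T\) is not canonically Ramsey, then \(\R\) has a colouring in which every solution receives exactly two colours. In Section \ref{sec:line} we show that there is no such colouring.

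\section{Finding a rainbow copy of \(B\)}\label{sec:rainbow}

Most of the work is in the following lemma. Its first step, recovering \(A\) as the diagonal of a power of a small copy of \(A\), is also used in \cite{gsxy,sagdeev}.

\begin{lemma}\label{lem:segment}
For any Ramsey set \(A\), positive integer \(q\), and \(\varepsilon>0\), there is a configuration \(X\) with the following property. Let \(f_1,\dots,f_q,c_1,\dots,c_q\colon X\to\R\), where no \(c_k\) is constant on a copy of \(A\). Then there are \(u,v\in X\) with \(|u-v|=\varepsilon\) such that \(f_k(u)\neq c_k(v)\) for every \(k\in[q]\).
\end{lemma}

\begin{proof}
Let \(D=2^q\) and \(\eta=\varepsilon D^{-3/2}\). Choose an integer \(L\) such that \(L^{-1/2}A\) has diameter at most \(\eta\), and let \(Z=(L^{-1/2}A)^L\). Then \(Z\) is Ramsey, its diagonal is a copy of \(A\), and any two of its points are joined within \(Z\) by steps of length at most \(\eta\).

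Let \(W\) be the set of words over \([D]\) of length less than \(D\), including the empty word. Let \(Y\) be the product given by Lemma \ref{lem:product} for \(Z\), with \(q|W|\) colours and with blocks indexed by the words in \([D]^D\). We add one dimension to the ambient space. For each subset of \(Y\) that lies on a sphere of radius \(\varepsilon\) in this larger space, we choose the centre of one such sphere. Let \(X\) consist of \(Y\) and these centres.

Suppose that the conclusion fails for some \(f_k,c_k\). To each \(y\in Y\) we attach the polynomial
\[P_y(t_1,\dots,t_q)=\prod_{k=1}^q\bigl(t_k-c_k(y)\bigr),\]
a nonzero member of the \(D\)-dimensional space of multilinear polynomials. By our supposition,
\begin{equation}\label{eq:vanish}
P_y\bigl(f_1(u),\dots,f_q(u)\bigr)=0\quad\text{whenever \(u\in X\) and \(|u-y|=\varepsilon\).}
\end{equation}

For \(x\in Y\) and a word \(\sigma\) of length \(j\leq D\), let \(N_\sigma(x)\) be the set of \(y\in Y\) with \(|y-x|\leq(D-j)\eta\) that differ from \(x\) only in blocks whose index begins with \(\sigma\). Put
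\[V_\sigma(x)=\operatorname{span}\{P_y:y\in N_\sigma(x)\}.\]
For \(\sigma\in W\) and \(a\in[D]\) we have \(P_x\in V_{\sigma a}(x)\subset V_\sigma(x)\). Call \(\sigma\in W\) \textit{stable at} \(x\) if \(V_{\sigma a}(x)=V_\sigma(x)\) for every \(a\in[D]\). Some word is stable at \(x\). Otherwise, starting from the empty word, we could append letters to obtain a strictly decreasing chain of \(D+1\) nonzero spaces of dimension at most \(D\).

We claim that if \(\sigma\) is stable at \(x\), then the polynomials in \(V_\sigma(x)\) have a common zero. For \(a=1,\dots,D\) in turn, pick \(y_a\in N_{\sigma a}(x)\), with \(P_{y_a}\) outside the span of the earlier choices if possible. By stability this is possible until that span is all of \(V_\sigma(x)\). Hence \(P_{y_1},\dots,P_{y_D}\) span \(V_\sigma(x)\). The vectors \(v_a=y_a-x\) lie in disjoint sets of blocks, so they are orthogonal. Every \(y_a\) is therefore at the same distance
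\[\tfrac12\Bigl(\sum_b|v_b|^2\Bigr)^{1/2}\leq\tfrac12D^{3/2}\eta<\varepsilon\]
from \(x+\frac12\sum_bv_b\). Moving this point in the extra dimension, we see that the \(y_a\) lie on a sphere of radius \(\varepsilon\). So some \(u\in X\) is at distance \(\varepsilon\) from all of them, and \eqref{eq:vanish} proves the claim.

For every space \(V\) of polynomials that has a common zero, fix one such zero \(\gamma(V)\in\R^q\). For each \(x\in Y\), choose a word \(\sigma\) stable at \(x\). Since \(P_x\in V_\sigma(x)\), we may also choose \(k\in[q]\) with
\begin{equation}\label{eq:gamma}
c_k(x)=\gamma\bigl(V_\sigma(x)\bigr)_k.
\end{equation}
Give \(x\) the auxiliary colour \((\sigma,k)\). By the choice of \(Y\), some product \(\prod_iZ_i\) of copies of \(Z\) has a single auxiliary colour \((\sigma,k)\).

Fix a block \(i\) whose index begins with \(\sigma1\). Let \(x,x'\) be points of this product that differ only in block \(i\), with \(|x-x'|\leq\eta\). Then \(N_{\sigma2}(x')\subset N_\sigma(x)\), and so
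\[V_\sigma(x')=V_{\sigma2}(x')\subset V_\sigma(x).\]
By symmetry \(V_\sigma(x')=V_\sigma(x)\), and now \eqref{eq:gamma} gives \(c_k(x')=c_k(x)\). Such steps connect \(Z_i\), so \(c_k\) is constant on a copy of \(Z\), and hence on a copy of \(A\). This is a contradiction.
\end{proof}

We now choose one segment for each pair of points of \(B\). As in Shelah's proof of the Hales--Jewett theorem \cite{shelah}, the blocks are built in one order and used in the reverse order. Varying a copy of \(B\) so as to separate a given pair of its points is an idea found in \cite{gst,sagdeev}.

\begin{proof}[Proof of Theorem \ref{thm:mainplus}]
Let \(m=\binom s2\) and \(\varepsilon=\delta/\sqrt m\). For \(j=1,\dots,m\) in turn, let \(X_j\subset\R^{n_j}\) be given by Lemma \ref{lem:segment} with \(q=\prod_{i<j}|X_i|^2\). Put \(n=s+n_1+\dots+n_m\), and fix a colouring of \(\R^n\) with no monochromatic copy of \(A\). There are at most continuum many colours, so we may take them to be real numbers.

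Let \(B\) be as in the statement. We may assume \(B\subset\R^s\), and we list its pairs as \(\{a_j,b_j\}\) for \(j\in[m]\). Define
\[w_j=\frac{b_j-a_j}{|b_j-a_j|^2},\qquad \ell_j(x)=w_j\cdot(x-a_j),\]
so that \(\ell_j(a_j)=0\), \(\ell_j(b_j)=1\), and \(|w_j|\leq1/\delta\). The quadratic form \(|x|^2-\varepsilon^2\sum_j(w_j\cdot x)^2\) is non-negative, and so equals \(|Mx|^2\) for some \(s\times s\) matrix \(M\). Given pairs \((u_j,v_j)\in X_j^2\), consider the map
\[\phi(x)=\bigl(Mx,\ u_1+\ell_1(x)(v_1-u_1),\ \dots,\ u_m+\ell_m(x)(v_m-u_m)\bigr)\in\R^n,\]
whose blocks we number \(0,\dots,m\). If every \(|u_j-v_j|=\varepsilon\), then \(\phi\) is an isometry. In block \(j\), it sends \(a_j\) to \(u_j\) and \(b_j\) to \(v_j\).

We choose the pairs for \(j=m,\dots,1\). Suppose those with index above \(j\) are fixed. Each choice \(\tau\in\prod_{i<j}X_i^2\) of the earlier pairs determines all blocks of \(\phi(a_j)\) and \(\phi(b_j)\) except block \(j\). For \(x\in X_j\), let \(f_\tau(x)\) and \(c_\tau(x)\) be the respective colours of these two points when \(x\) is placed in block \(j\). No \(c_\tau\) is constant on a copy of \(A\). So Lemma \ref{lem:segment} gives \(u_j,v_j\) at distance \(\varepsilon\) with \(f_\tau(u_j)\neq c_\tau(v_j)\) for every \(\tau\).

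Thus \(\phi(a_j)\) and \(\phi(b_j)\) have different colours however the remaining pairs are chosen. Once all pairs are chosen, \(\phi(B)\) is a rainbow copy of \(B\).
\end{proof}

This also proves Theorem \ref{thm:main}.

\section{Finding monochromatic spheres}\label{sec:spheres}

Call a colouring \textit{bad} if each copy of \(T=\{0,\lambda,1\}\) receives exactly two colours. Throughout this section we assume that every \(\R^n\) has a bad colouring. Let \(H=\bigcup_n\R^n\), acted on by \(O=\bigcup_nO(n)\), and for \(y>0\) let \(S_y=\{x\in H:|x|^2=y\}\). We regard colourings of \(H\) as equivalence relations, which form a compact subset of \(\{0,1\}^{H\times H}\).

The plan of making one sphere monochromatic and then spreading to others comes from \cite[Appendix A]{sagdeev}, as does the use of many linear isometries to avoid a given colour. That argument works with rational points, and uses identities special to \(\lambda=1/2\). We need real spheres, whose finite subsets need not be Ramsey \cite{palvolgyi}, so both stages require new arguments.

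We use the sufficiency half of \cite[Theorem 1.1 and Proposition 2.1]{openai}, in the form quoted in \cite{sagdeev}.

\begin{theorem}[\cite{openai}]\label{thm:criterion}
Let \(Z\subset\R^n\) be finite. Suppose there are finitely many weights \(c_i\in\Q\) and real affine functions \(\ell_i(x)=b_i+w_i\cdot x\) such that \(\sum_ic_i(w_i\cdot x)^2=|x|^2\) for all \(x\in\R^n\), and
\[\sum_ic_i\,\ell_i(z)\otimes\ell_i(z)=0\quad\text{in }\R\otimes_\Q\R\]
for all \(z\in Z\). Then \(Z\) is Ramsey.
\end{theorem}

This is stated there for sets of full affine span, and the general case follows by restricting to the affine hull. The following consequence extends the fact, proved in \cite{openai}, that five concyclic points are Ramsey.

\begin{lemma}\label{lem:hyperplanes}
Let \(z_1,\dots,z_r\) lie on a sphere. Suppose that for each \(j\), the points \(z_1,\dots,z_{j-1}\) are covered by two hyperplanes that miss \(z_j\). Then \(\{z_1,\dots,z_r\}\) is Ramsey.
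\end{lemma}

\begin{proof}
Let the sphere be \(|x|=\rho\). We build a weighted family of affine functions with \(\sum_ic_i\ell_i(x)^2=|x|^2-\rho^2\) identically, which implies the first condition of Theorem \ref{thm:criterion}. We begin with the coordinate functions, each of weight \(1\), and the constant \(\rho\), of weight \(-1\).

Suppose that the tensor sum vanishes at \(z_1,\dots,z_{j-1}\). Put \(t_i=\ell_i(z_j)\), so that \(\sum_ic_it_i^2=0\). Choose affine functions \(g,h\) that equal \(1\) at \(z_j\) and whose product vanishes at every earlier point. For each \(i\), add \(t_i(g-h)\) with weight \(c_i/4\), and \(t_i(g+h)\) with weight \(-c_i/4\).

This changes the weighted sum of squares by \(-gh\sum_ic_it_i^2=0\). At an earlier point we have \(g-h=\pm(g+h)\), so the new tensors cancel. At \(z_j\) they sum to \(-\sum_ic_i\,t_i\otimes t_i\), so the tensor sum now vanishes there too. After \(r\) steps, Theorem \ref{thm:criterion} applies.
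\end{proof}

We will twice use the following observation. Fix \(0<t<\sqrt{yy'}\). If \(u,u'\in S_y\) are close enough, in terms of \(t,y,y'\), and \(e\) is a unit vector orthogonal to both, then there is \(h>0\) for which
\begin{equation}\label{eq:common}
w=\frac{t(u+u')}{y+u\cdot u'}+he\quad\text{lies in }S_{y'}\text{ and has }w\cdot u=w\cdot u'=t.
\end{equation}
Indeed, the first term has squared norm \(2t^2/(y+u\cdot u')\), which is close to \(t^2/y<y'\).

\begin{lemma}\label{lem:onesphere}
For any \(R\geq1\), there is a bad colouring of \(H\) in which \(S_R\) is monochromatic.
\end{lemma}

\begin{proof}
By compactness it suffices, given \(d\geq2\) and a finite \(F\subset S_R\cap\R^d\), to find a bad colouring of \(\R^d\) in which \(F\) is monochromatic. Take a sequence \(u_0,\dots,u_r\) in \(S_R\cap\R^d\) that includes \(F\), with consecutive terms distinct and sufficiently close. By \eqref{eq:common} with \(t=R-\frac12\), there is for each \(s\in[r]\) a point \(w_s\in S_R\) at distance \(1\) from \(u_{s-1}\) and \(u_s\), whose only nonzero coordinate after the first \(d\) is coordinate \(d+s\). Let \(X\) be the set of all the \(u_s\) and \(w_s\), and let
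\[Z_0=\bigl\{(1-\lambda)u+\lambda w_s: s\in[r],\ u\in\{u_{s-1},u_s\}\bigr\}.\]

Take a prime \(p>|X|\), order the plane \(\mathbb F_p^2\) arbitrarily, and assign distinct directions in this plane to the points of \(X\). We work in a product of copies of \(\R^{d+r}\), with one common block and one block for each \(i\in\mathbb F_p^2\). Let \(L_ix\) equal \(\sqrt{1-1/(2R)}\,x\) in the common block, \(x/\sqrt{2R}\) in block \(i\), and zero elsewhere. Each \(L_i\) is a linear isometry, and \(|L_ix-L_jx|=1\) for \(x\in X\) and \(i\neq j\). Put
\begin{align*}
Z_1&=\textstyle\bigcup_iL_iZ_0,\\
Z_2&=\{(1-\lambda)L_ix+\lambda L_jx: x\in X,\ i<j,\ i-j\text{ has the direction assigned to }x\}.
\end{align*}
Both sets lie in \(S_{R-\kappa}\).

We apply Lemma \ref{lem:hyperplanes}, listing \(Z_1\) before \(Z_2\). Consider the point \(L_i((1-\lambda)u+\lambda w_s)\) of \(Z_1\). Coordinate \(d+s\) of block \(i\) is nonzero there, and vanishes on the rest of \(Z_1\) except at one point, which a second hyperplane covers. Next, the point of \(Z_2\) arising from \(i<j\) is the only point of \(Z_1\cup Z_2\) that is nonzero in both blocks \(i\) and \(j\). So two coordinate hyperplanes miss it and cover all the others. Hence \(Z_1\cup Z_2\) is Ramsey.

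A bad colouring has no rainbow \(T\). By Theorem \ref{thm:main}, a bad colouring of a large enough \(\R^n\) therefore has a monochromatic copy of \(Z_1\cup Z_2\). After applying an isometry, we may assume that \(Z_1\cup Z_2\) itself is red.

For \(x\in X\), each line in the direction assigned to \(x\) has at most one \(i\) with \(L_ix\) red, since two would form a red copy of \(T\) with a point of \(Z_2\). So at most \(p|X|<p^2\) of the sets \(L_iX\) have a red point. Choose \(i\) such that \(L_iX\) has none. For \(u\in\{u_{s-1},u_s\}\), the points \(L_iu\) and \(L_iw_s\) form a copy of \(T\) with a red point of \(Z_1\), so they have the same colour. Thus \(L_iX\) is monochromatic, and we pull the colouring back along \(L_i\).
\end{proof}

To pass to other spheres, we call \(E\subset S_y\) \textit{unavoidable} if there is a finite \(F\subset S_y\), its \textit{witness}, such that \(E\) meets \(gF\) for every \(g\in O\).

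\begin{lemma}\label{lem:mixing}
Let \(E\subset S_y\) and \(E'\subset S_{y'}\) be unavoidable.
\begin{enumerate}
\item[(i)] For any finite \(Q\subset S_y\) and \(\varepsilon>0\), there is \(g\in O\) such that every point of \(gQ\) is within \(\varepsilon\) of a point of \(E\).
\item[(ii)] For any \(0<t<\sqrt{yy'}\), there are \(x\in E\) and \(x'\in E'\) with \(x\cdot x'=t\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(F,F'\) be witnesses, and let \(n\) be large. Averaging over \(O(n)\) shows that the closure of \(E\cap\R^n\) has normalised measure at least \(1/|F|\) in \(S_y\cap\R^n\). By concentration of measure on the sphere \cite{ms}, the measure of its open \(\varepsilon\)-neighbourhood tends to \(1\) with \(n\), at a rate depending only on \(|F|,y,\varepsilon\). A random \(g\in O(n)\) now proves (i).

For (ii), take \(Q=\sqrt{y/y'}\,F'\) and \(\varepsilon\) with \(\sqrt{yy'}-\varepsilon\sqrt{y'}>t\), and fix \(n\) large enough for the argument above. Consider all pairs of sets \(D\subset S_y\cap\R^n\) and \(D'\subset S_{y'}\cap\R^n\) that meet every \(O(n)\)-image of \(F\) and \(F'\) respectively. For any such pair, some \(gQ\) lies within \(\varepsilon\) of \(D\), while \(gF'\) meets \(D'\). This gives \(x\in D\) and \(x'\in D'\) with \(x\cdot x'>t\).

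These pairs \((D,D')\) form a compact set in the product topology. So there is a finite list \((x_a,x_a')\), \(a\in[r]\), with each \(x_a\cdot x'_a>t\), such that every \(D\times D'\) contains a member of the list. In particular, for each linear isometry \(L\colon\R^n\to H\), some \(a\) has \(Lx_a\in E\) and \(Lx_a'\in E'\).

Let \(\rho_1<\dots<\rho_k\) be the values taken by \(t/(x_a\cdot x'_a)\), and put \(\rho_0=0\) and \(\rho_{k+1}=1\). Take one block \(\R^n\) for each word over \([r+1]\) of length at most \(k\). For \(w\in[r+1]^k\), let \(L_wx\) equal \(\sqrt{\rho_{j+1}-\rho_j}\,x\) in the block of the length-\(j\) prefix of \(w\), for \(0\leq j\leq k\), and zero elsewhere. These are linear isometries. If \(w,w'\) first differ in position \(j\), then \(L_wx\cdot L_{w'}x'=\rho_j\,x\cdot x'\).

Some \(a\) has \(L_wx_a\in E\) and \(L_wx'_a\in E'\) for more than \((r+1)^{k-1}\) words \(w\). Let \(j\) be such that \(\rho_j=t/(x_a\cdot x_a')\). Two of these words \(w,w'\) differ only in position \(j\), and then \(L_wx_a\cdot L_{w'}x_a'=t\).
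\end{proof}

Call a solution \((y_1,y_2,y_3)\) \textit{admissible} if it is the triple of squared norms of some copy \((x,x+\lambda v,x+v)\) of \(T\) whose line misses the origin and whose points have positive inner products. For any solution, \((R+y_1,R+y_2,R+y_3)\) is admissible once \(R\) is large: take \(|x|^2=R+y_1\) and a unit vector \(v\) with \(2x\cdot v=y_3-y_1-1\).

\begin{lemma}\label{lem:spread}
For any \(R\geq1\), there is a bad colouring of \(H\) in which \(S_R\) is monochromatic, and no admissible solution has exactly one index \(i\) with \(S_{y_i}\) monochromatic.
\end{lemma}

\begin{proof}
The colourings in Lemma \ref{lem:onesphere} form a nonempty compact \(O\)-invariant set. Choose our colouring from a minimal nonempty closed invariant subset. In this subset, finitely many translates of any nonempty open set form a cover. So our colouring has the following property.
\begin{quote}
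\((*)\) For any finite \(P\subset H\), there are \(g_1,\dots,g_m\in O\) such that, for every \(g\in O\), some \(gg_a\) preserves both equality and inequality of colours on \(P\).
\end{quote}

Take an admissible solution, and suppose that one of its three spheres is entirely red. Let \(x_0\) be a point of that sphere, so that \(gx_0\) is red for all \(g\in O\). Let \(S_y,S_{y'}\) be the other two spheres, and let \(t\) be the inner product of the corresponding points of the copy of \(T\). Then \(0<t<\sqrt{yy'}\). Call \(x\in S_y\) and \(x'\in S_{y'}\) \textit{adjacent} if \(x\cdot x'=t\). An adjacent pair forms a copy of \(T\) with a point of the red sphere. So adjacent points are not both red, and if neither is red then they have the same colour.

Applying \((*)\) to \(x_0\) and one further point shows that the red points of any sphere form an empty or unavoidable set, and so do the non-red points. By Lemma \ref{lem:mixing}(ii), one of our two spheres has no red point, say \(S_{y'}\). If \(S_y\) is entirely red then we are done. So assume that the set \(E\) of non-red points of \(S_y\) is nonempty, and hence unavoidable.

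We claim that \(E\) is monochromatic. By \eqref{eq:common}, there is \(\varepsilon>0\) such that any two points of \(E\) within \(3\varepsilon\) have a common neighbour, and thus the same colour. Suppose \(u,u'\in E\) have different colours, and apply \((*)\) to \(\{x_0,u,u'\}\). Let \(Q\subset S_y\) be a finite set containing, for each \(a\), a path from \(g_au\) to \(g_au'\) with steps of length at most \(\varepsilon\). Take \(g\) from Lemma \ref{lem:mixing}(i). For some \(a\), the points \(gg_au\) and \(gg_au'\) lie in \(E\) and have different colours. But they are joined within \(E\) by steps of length at most \(3\varepsilon\), a contradiction.

Say that \(E\) is blue, and fix \(u\in E\). If some \(z\in S_{y'}\) is not blue, then \((*)\) applied to \(\{x_0,u,z\}\) shows that the non-blue points of \(S_{y'}\) form an unavoidable set. By Lemma \ref{lem:mixing}(ii), one of them is adjacent to a point of \(E\). This is impossible, as neither point is red. Hence \(S_{y'}\) is entirely blue.
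\end{proof}

\begin{lemma}\label{lem:levels}
There is a colouring of \(\R\) in which every solution receives exactly two colours.
\end{lemma}

\begin{proof}
Take a colouring from Lemma \ref{lem:spread} for each positive integer \(R\), and fix a non-principal ultrafilter on the positive integers. For reals \(y,y'\), write \(y\sim y'\) if the set of \(R\) for which \(S_{R+y}\cup S_{R+y'}\) is monochromatic in the \(R\)th colouring lies in the ultrafilter. This is an equivalence relation on \(M=\{y:y\sim y\}\), and \(0\in M\). Every solution within \(M\) meets exactly two classes, and no solution has exactly one entry in \(M\).

Let \(N=\R\setminus M\), so that if two entries of a solution lie in \(N\), then so does the third. Given \(a,b,c\in N\), choose \(x,y,z\) in turn so that \((a,a,x)\), \((b,y,x)\), and \((c,a,z)\) are solutions. Then \(x,y,z\in N\). By \eqref{eq:levels}, \((b+c-a,y,z)\) is also a solution, so \(b+c-a\in N\). Thus \(N\) is empty or a coset of a proper subgroup of \(\R\).

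As \(\R\) is divisible, any proper subgroup has infinite index. So every finite set has a translate within \(M\). Translates of solutions are solutions, and compactness now gives the colouring.
\end{proof}

\section{Finding a rainbow or monochromatic triple}\label{sec:line}

It remains to show that no colouring as in Lemma \ref{lem:levels} exists. For \(\lambda=1/2\), this is essentially the result of Cheng and Xu \cite{cx} on spherical colourings. For general \(\lambda\) we use a density argument, following Furstenberg's proof of Roth's theorem \cite{furstenberg} and then applying a theorem of Kneser.

\begin{theorem}[\cite{kneser}]\label{thm:kneser}
Let \(E_1,E_2\) be measurable sets of positive measure in a compact connected abelian group \(G\) with Haar probability measure \(\nu\). Then \(E_1+E_2\) has inner measure at least \(\min\{1,\nu(E_1)+\nu(E_2)\}\). If its inner measure equals \(\nu(E_1)+\nu(E_2)<1\), then there is a non-trivial continuous character of \(G\) under which \(E_1\) and \(E_2\) are both preimages of arcs, up to null sets.
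\end{theorem}

Let \(K\) be the countable field \(\Q(\lambda)\), and fix a F\o lner sequence \((\Phi_n)\) for its additive group. Let \(\Omega\subset\{0,1\}^K\) be the compact space of subsets of \(K\) that contain no solution. The group \(K\) acts on \(\Omega\) by translation, and for a function \(h\) on \(\Omega\) we write \(U_th(\omega)=h(\omega-t)\). Let \(f\) be the indicator of \(\{\omega:0\in\omega\}\).

\begin{lemma}\label{lem:density}
Every invariant probability measure \(\mu\) on \(\Omega\) has \(\int f\,d\mu<1/3\).
\end{lemma}

\begin{proof}
Suppose not. By ergodic decomposition we may assume that \(\mu\) is ergodic. The definition of \(\Omega\) gives
\begin{equation}\label{eq:zero}
\int f\cdot U_{\lambda d-\kappa}f\cdot U_df\,d\mu=0\quad\text{for all }d\in K.
\end{equation}

We first recall why the limiting average of this integral over \(d\in\Phi_n\) is unchanged when \(f\) is replaced by its projection to the Kronecker factor. For bounded real \(f_1,f_2\), put \(v_d=U_{\lambda d}f_1\cdot U_df_2\). Since \((1-\lambda)K=K\), the mean ergodic theorem shows that the average of \(\langle v_{d+s},v_d\rangle\) over \(d\in\Phi_n\) tends to
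\[\langle U_{\lambda s}f_1,f_1\rangle\,\langle U_sf_2,f_2\rangle.\]
If \(f_1\) or \(f_2\) is orthogonal to all eigenfunctions, then Wiener's lemma shows that the modulus of this expression has mean zero in \(s\) along every F\o lner sequence. By van der Corput's inequality, the averages of \(v_d\) then tend to zero in \(L^2\). We may therefore project the last two factors in \eqref{eq:zero}, and hence the first as well.

The character group \(\widehat K\) is a vector space over \(K\), with \((a\chi)(t)=\chi(at)\). Let \(\Gamma\) be the \(K\)-span of the eigenvalues of our action, viewed as a countable discrete group, and let \(G\) be its dual. Then \(G\) is compact and metrisable, and it is connected because \(\Gamma\) is torsion-free. Each nonzero \(a\in K\) acts on \(G\) as a continuous automorphism, which preserves Haar measure \(\nu\). The natural map \(\iota\colon K\to G\) is \(K\)-linear and has dense image.

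By the Halmos--von Neumann theorem, the Kronecker factor is a quotient of \(G\), with \(K\) acting by translation through \(\iota\). So the projection of \(f\) lifts to a function \(g\colon G\to[0,1]\) with \(\int g\,d\nu\geq1/3\). The points \(\iota(d)\), \(d\in\Phi_n\), equidistribute in \(G\). Averaging \eqref{eq:zero} thus gives
\[\iint g(x)\,g\bigl(x+\lambda h-\iota(\kappa)\bigr)\,g(x+h)\,d\nu(x)\,d\nu(h)=0.\]
Let \(E=\{g>0\}\), so that \(\nu(E)\geq1/3\). Put \(E_1=(1-\lambda)E\) and \(E_2=\lambda E\), and let \(C\) be the open set on which \(1_{E_1}*1_{E_2}>0\). Since \(x+\lambda h=(1-\lambda)x+\lambda(x+h)\), the last equation says that \(C\) meets \(E+\iota(\kappa)\) in a null set.

Take a sequence of symmetric neighbourhoods of zero along which almost every point of \(E_i\) is a point of density one of \(E_i\), for \(i=1,2\). Such a sequence exists because the local averages converge in \(L^1\). The sum of a density point of \(E_1\) and one of \(E_2\) lies in \(C\). So after discarding null sets we have \(E_1+E_2\subset C\), and Theorem \ref{thm:kneser} gives
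\[\min\{1,2\nu(E)\}\leq\nu(C)\leq1-\nu(E).\]

Hence \(\nu(E)=1/3\), and we are in the case of equality. Up to null sets, \(E_1\) and \(E_2\) are preimages of arcs of measure \(1/3\) under some nonzero \(\chi\in\Gamma\). Then \(C\) is the preimage of an arc of measure \(2/3\), and \(E+\iota(\kappa)\) is almost its complement. So \(E\) is, up to a null set, the preimage of an arc of measure \(1/3\) under \(\chi\). As \(E_2=\lambda E\), it is also such a preimage under \(\lambda\chi\).

By the first description, the non-trivial Fourier coefficients of \(1_E\) have modulus \(|\sin(\pi k/3)|/(\pi|k|)\) at \(k\chi\), for nonzero integers \(k\), and vanish elsewhere. So they are largest exactly at \(\pm\chi\). By the second description they are largest exactly at \(\pm\lambda\chi\). Thus \(\lambda\chi=\pm\chi\) in the vector space \(\Gamma\), which is impossible as \(0<\lambda<1\).
\end{proof}

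\begin{proof}[Proof of Theorem \ref{thm:triples}]
Suppose that \(T\) is not canonically Ramsey, and restrict the colouring of Lemma \ref{lem:levels} to \(K\). Fix a translation-invariant mean on \(K\), and let \(\varphi(t)\) be the mean over \(y\) of the indicator that \(y\) and \(y+t\) have the same colour. Exactly one pair of entries of each solution agree in colour, so
\begin{equation}\label{eq:pairs}
\varphi(\lambda d-\kappa)+\varphi\bigl((1-\lambda)d+\kappa\bigr)+\varphi(d)=1\quad\text{for all }d\in K.
\end{equation}

Let \(\delta_n\) be the largest proportion of a translate of \(\Phi_n\) that is occupied by one colour. The average of \(\varphi\) over any translate of \(\Phi_n\) is at most \(\delta_n\), so every invariant mean of \(\varphi\) is at most \(\delta_n\). Each argument of \(\varphi\) in \eqref{eq:pairs} is an affine bijection of \(K\), so the mean over \(d\) of each term is an invariant mean of \(\varphi\). Hence \(\delta_n\geq1/3\).

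Translates of colour classes lie in \(\Omega\), so there are \(\omega_n\in\Omega\) with \(|\omega_n\cap\Phi_n|\geq|\Phi_n|/3\). Let \(\mu_n\) be the distribution of \(\omega_n-t\) for uniformly random \(t\in\Phi_n\). Any weak limit point \(\mu\) of these measures is invariant and has \(\int f\,d\mu\geq1/3\). This contradicts Lemma \ref{lem:density}.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} gives a dichotomy for infinite-dimensional Hilbert space: any colouring has monochromatic copies of all Ramsey sets, or rainbow copies of all finite sets. In finite dimensions, the \(n\) given by our proof grows as the points of \(B\) move closer together, and we do not know whether this is necessary.

\begin{question}
Can \(n\) in Theorem \ref{thm:mainplus} be chosen independently of \(\delta\)?
\end{question}

We have not determined which sets are canonically Ramsey. Section \ref{sec:spheres} depends on two points of a copy of \(T\) determining the third, and on the two-colour condition tightly restricting its colour. With four points, avoiding rainbow copies is a much weaker constraint.

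\begin{question}
Is there a canonically Ramsey set with at least four points that is not Ramsey?
\end{question}

\end{document}
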